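\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Unbent trajectories:\\
Ghost-free stringy amplitudes with Regge poles\\
and prescribed parton behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that parton behavior at fixed angle does not require Regge trajectories to flatten. For any hard-scattering amplitude in a broad analytic class, we construct a meromorphic, crossing-symmetric, flavor-ordered pion amplitude that reproduces it at fixed angle to all orders in $1/s$. At every fixed $t$ its Regge expansion contains only the linear $\rho$ trajectory and its daughters. It has the Lovelace-Shapiro spectrum and the Adler zero, and we prove that it has no ghosts at any mass or spin.
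\end{abstract}

\section{Introduction}

A tree-level amplitude for mesons has to meet several requirements of different origin. Chiral symmetry controls low energies. The poles should lie on linear Regge trajectories and have positive couplings. The same trajectories should govern small-angle scattering through the powers $s^{\alpha(t)}$. At large angles the amplitude should fall as the power given by quark counting \cite{bf}. String amplitudes \cite{ven,ls} meet all of these except the last, since they fall exponentially at fixed angle.

The usual remedy is to let the trajectories flatten at negative $t$. This happens in parton models of Regge behavior \cite{bbgs} and for strings in a warped space \cite{ps}. Andreev and Siegel \cite{as} made it compatible with a discrete spectrum by summing string amplitudes whose tensions are integer multiples of the lowest one. Veneziano, Yankielowicz and Onofri \cite{vyo} applied this idea to pions, included the logarithms of asymptotic freedom, and found numerical evidence that ghosts can be avoided. Bocchia and Vichi \cite{bv} recently enlarged the set of slopes and intercepts, again imposing positivity numerically. They also observed that the Regge and fixed-angle limits of their model do not commute. Bent trajectories were studied by another numerical method in \cite{eft}.

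A second route is the hypergeometric amplitude of Cheung and Remmen \cite{cr}, whose positivity was analyzed in \cite{ms} and proved at all levels for some variants in \cite{wwz}. There the fixed-angle power comes with a fixed pole in angular momentum, so the top trajectory again flattens.

In these closed-form models the string Regge pole ceases to dominate when $t$ is sufficiently negative, and the angular dependence of hard scattering is dictated by the ansatz. In the opposite direction, H\"aring and Zhiboedov \cite{hz} studied amplitudes whose leading trajectory stays linear for all $t$. Their unitary deformations of the Veneziano amplitude are exponentially soft at fixed angle.

Here we construct four-pion amplitudes that have (1) the string spectrum, (2) only linear Regge trajectories of a single slope, for all $t$, (3) a prescribed hard-scattering limit, including its angular dependence, logarithms and power corrections, and (4) no ghosts. To our knowledge (2) has not previously been combined with a fixed-angle power law. All four properties are proved analytically. As in \cite{as,vyo}, we treat only the four-point tree amplitude.

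\section{Slopes and satellites}

We set $\alpha'=1$, take massless pions in four dimensions, and write $\alpha(s)=s+\frac12$. The ``primary'' amplitude, in the terminology of \cite{as}, will be that of Lovelace and Shapiro,
\begin{equation}\label{ls}
A(s,t)=-\frac{\Gamma(1-\alpha(s))\,\Gamma(1-\alpha(t))}{\Gamma(1-\alpha(s)-\alpha(t))}\,.
\end{equation}
Near the pole at level $N=1,2,\dots$ it behaves as $R_N/(M-s)$, where
\begin{equation}\label{res}
M=N-\tfrac12\,,\qquad
R_N=\frac{(t+\frac12)_N}{(N-1)!}=\sum_{J=0}^N(2J+1)\,a_{N,J}\,P_J(z)\,,\qquad
z=1+\frac{2t}{M}\,,
\end{equation}
and $(v)_N=v(v+1)\cdots(v+N-1)$. We call the $a_{N,J}$ couplings. An amplitude is ghost-free if all its couplings are nonnegative.

In a sum over tensions the $n$th term has a trajectory such as $J_0+(t-t_0)/n$. The fixed-angle power comes from terms with $n\sim|s|$, so arbitrarily small slopes are needed. For $t<t_0$ these trajectories accumulate from below at $J_0$, and the Regge limit is governed by a branch point \cite{as,vyo}.

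Flattening is in fact unavoidable if the hard-scattering formula remains valid down to fixed $t$. A term $(-s)^{-p}(-t)^{-q}$ then gives a singularity near $J=-p$. But the fixed-angle limit tests only the region $|t|\sim|s|$. We will switch the hard amplitude off analytically when $|t|$ drops below a fractional power of $|s|$. The task is then to turn its cuts into poles with polynomial residues, without producing new Regge singularities or ghosts.

For this we keep the tension fixed and insert a weight function in the Euler integral. Such weights are the classical way of summing satellite terms \cite{mat,hz}. We use a family of them, which amounts to a double Mellin integral like the one representing the hypergeometric amplitudes in \cite{wwz}. As in that paper, positivity will follow from bounding the couplings of the deformation by those of the primary amplitude.

\section{New models}

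\subsection{Assumptions and result}

The input is a hard amplitude $H(s,t)$. We assume that there are constants $\Delta>1$, $P\ge1$, $0<\delta\le\pi/8$ and $R$ with the following properties.

\noindent (a) $H$ is holomorphic for $|s|,|t|>R$ and $|\arg(-s)|,|\arg(-t)|<\pi+3\delta$. Thus it has only $s$- and $t$-channel cuts, and continues a little way through them.

\noindent (b) $H(s,t)=H(t,s)$, and $H$ is real for $s,t<-R$.

\noindent (c) In the domain of (a),
\begin{equation}\label{hyp}
|H(s,t)|\le C\,|st|^{-\Delta/2}\bigl(|s/t|+|t/s|\bigr)^P\,.
\end{equation}
Quark counting for four mesons gives $\Delta=2$. No condition is placed on the sign or normalization of $H$.

\medskip
\noindent{\bf Theorem.} {\it Let $H$ satisfy (a)--(c), let $0<\epsilon<1$, and let $N_0$ be any sufficiently large integer. There is an amplitude $\hat A(s,t)$ with the following properties.

\noindent (i) It is symmetric, real for real arguments, and meromorphic on $\mathbb C^2$, with $\hat A(0,0)=0$. Its only singularities are simple poles at $\alpha(s)=N$ and $\alpha(t)=N$, $N\ge1$, whose residues are polynomials of degree $N$.

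\noindent (ii) $|\hat A-A|\le\epsilon$ for $|s|,|t|\le N_0-1$.

\noindent (iii) For every fixed complex $t$ that is not a pole, its complete asymptotic expansion for $s\to\infty$ in $|\arg(-s)|\le\pi-\psi_0$ is
\begin{equation}\label{regge}
\hat A(s,t)\sim\sum_{k=0}^\infty\beta_k(t)\,(-s)^{\alpha(t)-k}\,,\qquad
\beta_0(t)=-\Gamma(1-\alpha(t))\,.
\end{equation}

\noindent (iv) For $s\to\infty$ with $\psi_0\le\arg s\le\frac\pi2-\psi_0$ and $t=-xs$, $x_0\le x\le1$,
\begin{equation}\label{hard}
\hat A(s,t)=H(s,t)+O(|s|^{-k})\qquad\text{for every }k\,.
\end{equation}

\noindent (v) It is ghost-free. Its couplings obey
\begin{equation}\label{ghost}
0\le(1-\epsilon)\,a_{N,J}\le\hat a_{N,J}\le(1+\epsilon)\,a_{N,J}
\end{equation}
for all $N$ and $J$, and $\hat a_{N,J}=a_{N,J}$ when $N-J<N_0$.}
\medskip

The positive numbers $\psi_0$ and $x_0$ are arbitrarily small, and $\hat A$ does not depend on them. As for any narrow-resonance amplitude, the high-energy limits are taken off the real axis to avoid the poles.

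\subsection{Construction}

We write $\hat A=A+D$ and use the shifted variables
\begin{equation}
m=N_0-\tfrac12\,,\qquad S=m-s\,,\qquad T=m-t\,.
\end{equation}
After $R$ is increased, \eqref{hyp} holds with $S,T$ in place of $s,t$ for $|S|,|T|\ge R$ and $|\arg S|,|\arg T|\le\pi+2\delta$. The deformation $D$ depends on a small parameter $w_0$ and a large parameter $\Lambda$, which are fixed in section 6.4. Positive constants $C,c$ may depend on $H$, $N_0$, $w_0$ and other fixed quantities, but not on $\Lambda$, $N$ or $J$.

{\it Switching off.} Choose $0<\kappa<\frac12$ so that $b=\Delta/2-\kappa P>\frac12$. Let $\Phi(y)=\pi^{-1/2}\int_{-\infty}^ye^{-v^2}dv$ and
\begin{equation}\label{cut}
\tilde H(S,T)=H\;\Phi\Bigl(\kappa\ln ST+\ln\frac ST-\Lambda\Bigr)\,
\Phi\Bigl(\kappa\ln ST-\ln\frac ST-\Lambda\Bigr)\,.
\end{equation}
In any horizontal strip, $|\Phi(y)|\le C_ke^{k\re y}$ and $|1-\Phi(y)|\le C_ke^{-k\re y}$ for every $k\ge0$. Apply the first bound with $k=P+j$ to the factor whose argument has the smaller real part, and with $k=0$ to the other. For every $j\ge0$ and either sign, this gives
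\begin{equation}\label{Hb}
|\tilde H|\le C_j\,e^{-\Lambda}\,|ST|^{-b+\kappa j}\,|T/S|^{\pm j}\,.
\end{equation}

{\it Laplace transform.} For $|\arg\sigma|,|\arg\tau|\le\frac\pi2+\delta$ define
\begin{equation}
h(\sigma,\tau)=\int\frac{dS}{2\pi i}\int\frac{dT}{2\pi i}\,e^{S\sigma+T\tau}\,\tilde H(S,T)\,.
\end{equation}
The $S$ contour consists of the rays $\arg(S\sigma)=\mp(\frac\pi2+\delta)$, joined counterclockwise by an arc of radius $R+1/|\sigma|$. The $T$ contour is similar. Rescaling the integration variables in \eqref{Hb} gives, for bounded $\sigma$ and $\tau$,
\begin{equation}\label{hb}
|\sigma\tau\,h|\le C_j\,e^{-\Lambda}\,|\sigma\tau|^{b-\kappa j}\,|\sigma/\tau|^{\pm j}\,.
\end{equation}
The case $j=0$ holds for all $\sigma,\tau$ if a factor $e^{2R(|\sigma|+|\tau|)}$ is included. The Borel-Laplace inversion formula \cite{bal} then reads
\begin{equation}\label{inv}
\tilde H(S,T)=\int_0^\infty d\sigma\int_0^\infty d\tau\,e^{-S\sigma-T\tau}\,h(\sigma,\tau)
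\end{equation}
for large $S,T$. The integrals run along any rays of the above sectors on which $|\arg(S\sigma)|$ and $|\arg(T\tau)|$ stay below $\pi/2$ by a fixed amount.

Now introduce
\begin{equation}
X=e^\sigma=1+\xi\,,\qquad Y=e^\tau=1+\eta\,,\qquad w=\xi\eta\,,\qquad
f(\xi,\eta)=\frac{\xi\eta}{XY}\,h(\sigma,\tau)\,,
\end{equation}
so that $f\,d\xi\,d\eta/\xi\eta=h\,d\sigma\,d\tau$. Since $|\arg\sigma|\le|\arg\xi|$, the function $f$ is defined for $|\arg\xi|,|\arg\eta|\le\frac\pi2+\delta$. Put $\delta_1=\frac12\sin\frac\delta2$. We take $w$ real, with $0<w\le w_0\le\delta_1^2/16$.

Call a quantity {\it negligible} if it is $O(e^{-\Lambda}w^k)$ for every $k$. For $|\xi|,|\eta|\le2$, Eq.~\eqref{hb} shows that $|f|\le Ce^{-\Lambda}w^b$. It also shows that $f$ is negligible there if $|\xi|$ or $|\eta|$ is at least $\delta_1/2$.

{\it From cuts to poles.} To obtain poles we need a weight that is holomorphic at $\xi=0$ and $\xi=\infty$ for fixed $w$. Let $\Gamma_w$ be the two straight sides of the positively oriented boundary of the annular sector
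\[
w/\delta_1<|\xi'|<\delta_1\,,\qquad|\arg\xi'|<\tfrac\pi2+\delta\,,
\]
and set
\begin{equation}\label{F}
F(\xi,\eta)=\frac1{4\pi i}\int_{\Gamma_w}\frac{d\xi'}{\xi'}\,
\frac{\xi'+\xi}{\xi'-\xi}\,f(\xi',w/\xi')\,.
\end{equation}
At fixed $w$ this is holomorphic in $\xi$ on the Riemann sphere minus $\Gamma_w$. It is real for $\xi>0$, and the substitution $\xi'\to w/\xi'$ shows that it is symmetric in $\xi$ and $\eta$. The segments $\Gamma_w$ lie in the disk
\begin{equation}
\mathbb D=\{|\xi+\tfrac12|<\tfrac12\}=\{\re(1/\xi)<-1\}\,.
\end{equation}

The property of $F$ that we use is the following. {\it If $\xi\notin\mathbb D$, or if $\max(|\xi|,|\eta|)\ge2\delta_1$, then uniformly in $\xi$}
\begin{equation}\label{key}
F=\text{negligible}+
\begin{cases}
f&\text{for }|\xi|,|\eta|<\delta_1\,,\\
0&\text{otherwise}\,.
\end{cases}
\end{equation}
In particular $|F|\le Ce^{-\Lambda}w^b$ there.

To prove it, close $\Gamma_w$ with the two arcs of the sector, on which $f$ is negligible, and apply Cauchy's theorem. If $\max(|\xi|,|\eta|)\ge2\delta_1$, the point $\xi$ is not enclosed and the kernel $(\xi'+\xi)/(\xi'-\xi)$ is bounded on the arcs, which gives \eqref{key}. Otherwise $\xi\notin\mathbb D$ implies $|\arg\xi|\le(\pi+\delta)/2$, so the kernel is bounded on the straight sides. At negligible cost we may then change the radius of either arc by a factor between $\frac12$ and $2$ to keep it away from $\xi$. If this moves an arc across $\xi$, the residue $f(\xi,\eta)$ is itself negligible.

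{\it The amplitude.} For $\re S,\re T>0$ we define
\begin{equation}\label{D}
D(s,t)=\int_0^{w_0}\frac{dw}{w}\int_0^\infty\frac{d\xi}{\xi}\,
(1+\xi)^{-S}\,(1+w/\xi)^{-T}\,F(\xi,w/\xi)\,.
\end{equation}
This is real and symmetric. It is $O(e^{-\Lambda})$ for $\re S,\re T\ge\frac12$, which gives (ii) for large $\Lambda$.

To impose the Adler zero, subtract a real constant from $F$ on the interval $w_0/2\le w\le w_0$ so that $D(0,0)=0$. The constant is $O(e^{-\Lambda})$, so the subtraction is negligible and preserves all the stated properties of $F$. It is understood from now on.

\subsection{Poles}

The region $\xi,\eta\le2$ of \eqref{D} gives an entire function of $s$ and $t$. For $\xi>2$ expand
\[
X^{-S}Y^{-T}F=\xi^{-S}\sum_{n\ge0}c_n(S,T,w)\,\xi^{-n}\,.
\]
Each $c_n$ is a polynomial in $S,T$ of degree at most $n$. Cauchy's estimate on $|\xi|=\frac32$ bounds it by $Cw^b(\frac32)^n$, locally uniformly in $S,T$. This region therefore contributes the meromorphic function
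\[
\sum_{n\ge0}\frac{2^{-S-n}}{S+n}\int_0^{w_0}\frac{dw}{w}\,c_n(S,T,w)\,.
\]
The region $\eta>2$ gives the same with $S\leftrightarrow T$.

The pole $S=-n$ lies at level $N=N_0+n$. The coefficient of $1/(M-s)$ is
\begin{equation}\label{rn}
r_n(t)=\int_0^{w_0}\frac{dw}{w}\oint\frac{d\xi}{2\pi i\,\xi}\,X^n\,Y^{t-m}\,F\,,
\end{equation}
where the contour encloses $\Gamma_w$ and the cut $[-w,0]$. It is a polynomial of degree at most $N-N_0$. This proves (i) and the last statement of (v).

\section{Regge limit}

Write
\begin{equation}\label{G}
D=\int_0^\infty d\sigma\,e^{-S\sigma}\,G(\sigma)\,,\qquad
G=\frac X\xi\int_0^{w_0}\frac{dw}{w}\,Y^{-T}F\,.
\end{equation}
As a function of $\xi$, $G$ is holomorphic outside the closure of $\mathbb D$, including at infinity. Hence it is holomorphic for $\re\sigma>0$ and bounded for $\re\sigma\ge1$. It is entire in $t$. We claim that, as $\xi\to0$ outside $\mathbb D$,
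\begin{equation}\label{Gexp}
G\sim\sum_{j\ge0}g_j(t)\,\sigma^{T+j-1}\,,
\end{equation}
locally uniformly in $t$, with entire coefficients $g_j$. To see this, split the $w$ integral at $w=2|\xi|$, where $|\eta|=2$.

The part $w<2|\xi|$ is the one that could produce powers independent of $t$. By \eqref{key}, replacing $F$ by $f$ there makes an error $O(\xi^k)$ for every $k$. What remains is
\begin{equation}\label{small}
\int_0^{\tau_1}d\tau\,e^{-T\tau}h(\sigma,\tau)=e^{-T\tau_1}\,h_1(\sigma,\tau_1)\,,\qquad
\tau_1=\ln\bigl(1+2|\xi|/\xi\bigr)\,.
\end{equation}
Here $h_1$ is the inverse Laplace transform of $\tilde H(S',T')/(T'-T)$ in the primed variables, with $R$ taken larger than $2|T|$. The equality holds because $\partial_\tau(e^{-T\tau}h_1)=e^{-T\tau}h$, and $h_1=O(\tau^b)$ as $\tau\to0$. The function $h_1$ also obeys \eqref{hb}, and $|\tau_1|$ is bounded above and below. Taking $j$ large shows that \eqref{small} vanishes faster than any power of $\sigma$.

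In the part $w>2|\xi|$ write
\[
Y^{-T}F=(\xi/w)^T\,(1+\xi/w)^{-T}F\,.
\]
The product of the last two factors is holomorphic and negligible in $|\xi|\le3w/4$. Its Taylor coefficients in $\xi$ are therefore negligible, and its $k$th remainder in $|\xi|\le w/2$ is $|\xi|^k$ times a negligible quantity. We can integrate term by term, and extend each integral down to $w=0$ with an error smaller than any power of $\xi$. This proves \eqref{Gexp}.

Watson's lemma \cite{olv}, with the ray of integration rotated within $\re\sigma>0$, now gives
\begin{equation}
D\sim\sum_{j\ge0}g_j(t)\,\Gamma(T+j)\,S^{-T-j}\,,\qquad|\arg S|\le\pi-\psi_0\,.
\end{equation}
For $\re T\le0$ one first subtracts from $G$ finitely many terms $\sigma^{T+j-1}e^{-\sigma}$ and integrates them exactly. This provides the analytic continuation in $t$ and leads to the same expansion. Since $-T=\alpha(t)-N_0$, the deformation affects only the $N_0$th and lower daughters. Adding Stirling's expansion of \eqref{ls} proves (iii).

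The same argument gives duality. By \eqref{rn}, $G=\sum_nr_n(t)X^{-n}$. Near $\xi=0$ the circle $|X|=1$ stays at a distance of order $|\xi|^2$ from $\mathbb D$, so Cauchy's estimates allow \eqref{Gexp} to be differentiated along it. Darboux's method \cite{olv} then gives $r_n=O(n^{-\re T})$. Hence $D=\sum_nr_n/(S+n)$ for $\re T>0$. Letting $\sigma\to0$ in the $k$th derivative of $G$ gives $\sum_nn^kr_n=0$ for $\re T>k+1$. Thus $\hat A$, like $A$, is the sum of its $s$-channel poles for $\re\alpha(t)<0$, and it satisfies all the Regge sum rules of \cite{hz}.

\section{Hard scattering limit}

Take $s$ and $t=-xs$ as in (iv), with $\Lambda$ fixed. The reflection formula gives
\begin{equation}
A=\frac{\sin\pi(s+t)}{\cos\pi s}\,\bigl(s+\tfrac12\bigr)\,B\bigl(\tfrac12-t,\,1+s+t\bigr)
=O\bigl(|s|\,e^{-\pi x\im s}\bigr)\,,
\end{equation}
because the Beta function is bounded by $B(\frac12,1)$. It remains to evaluate $D$.

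For $\re S,\re T>0$ apply Cauchy's theorem, at fixed $w$, to the region $|X|>1$ cut along $X>1$. This expresses $(1-e^{-2\pi iS})D$ as an integral over the unit circle with $0<\arg X<2\pi$, which is entire in $S$. For $\re S<0$ that circle can be shrunk onto the boundary of $\mathbb D$. We obtain
\begin{equation}\label{Ipm}
D=\frac{I_+-e^{-2\pi iS}I_-}{1-e^{-2\pi iS}}\,,\qquad
I_\pm=\int_0^{w_0}\frac{dw}{w}\int_{\mathcal C_\pm}\frac{d\xi}{\xi}\,X^{-S}Y^{-T}F\,.
\end{equation}
Here $\mathcal C_\pm$ are the upper and lower halves of $\partial\mathbb D$, running from $\xi=0$ to $\xi=-1$, and principal branches are used.

On this circle, with $|\phi|<\pi/2$,
\begin{equation}\label{circle}
\begin{gathered}
X=e^{i\phi}\cos\phi\,,\qquad Y=1-w-iw\cot\phi\,,\\
|X|^2=1-|\xi|^2\,,\qquad|Y|^2=|X|^2+\bigl(|\xi|-|\eta|\bigr)^2\,.
\end{gathered}
\end{equation}
Thus $|X|\le\min(1,|Y|)\le|Y|^x$, which is the reason for choosing this contour. For $\re s\ge m$ it follows that
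\begin{equation}\label{mod}
|X^{-S}Y^{-T}|\le2^m\,|Y|^{-m}\exp\bigl[-\im s\,(\arg X-x\arg Y)\bigr]\,.
\end{equation}
(For $|X|<\frac12$ use $|Y|\ge\frac34$ instead.) Also $\int|Y|^{-m}|d\xi/\xi|\le C\ln(1/w)$.

On $\mathcal C_-$ the exponential in \eqref{mod} is at most $e^{\pi\im s}$, while $|e^{-2\pi iS}|=e^{-2\pi\im s}$. On $\mathcal C_+$, Eq.~\eqref{circle} gives
\begin{equation}\label{phase}
\arg X-x\arg Y\ge c\,\min\bigl(1,|\xi|+|\eta|\bigr)\ge c\sqrt w\,.
\end{equation}
So $D-I_+$ is exponentially small. The negligible term of \eqref{key} contributes to $I_+$ at most $C\int dw\,w^ke^{-c|s|\sqrt w}$ for every $k$, which falls faster than any power of $|s|$. In the remaining term, \eqref{phase} lets us restrict to $|\xi|,|\eta|<\sqrt{w_0}$ with an exponentially small error.

For each $\xi$ on this part of $\mathcal C_+$, the variable $\eta$ now runs over a segment of length $\sqrt{w_0}$ in the direction $-\frac\pi2-\phi$. Rotate it to the direction $-\frac\pi2$. Along the arc swept out by its endpoint $|Y|$ increases, so \eqref{mod} still holds, and $\arg Y\le-c$. The arc therefore gives an exponentially small contribution.

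We are left with $\int d\sigma\,d\tau\,e^{-S\sigma-T\tau}h$ over a product of two paths starting at the origin. Their endpoints do not depend on $s$, and lie in the open second quadrant for $\sigma$ and the open fourth quadrant for $\tau$. Straighten both paths. On the resulting rays $\re(S\sigma)\ge c|s\sigma|$ and $\re(T\tau)\ge c|s\tau|$, so they can be extended to infinity with an exponentially small error. By \eqref{inv} the result is $\tilde H$.

Finally, both arguments of $\Phi$ in \eqref{cut} equal $2\kappa\ln|s|+O(1)$. Hence $\tilde H-H$ falls faster than any power. This proves (iv).

\section{Absence of ghosts}

Let $d_{N,J}=\hat a_{N,J}-a_{N,J}$. These numbers have no definite sign, and the $a_{N,J}$ are exponentially small at large spin. We therefore need bounds on both that are uniform in $J$.

\subsection{The primary amplitude}

We adapt the double-residue method of Arkani-Hamed, Eberhardt, Huang and Mizera \cite{aehm}.\footnote{See also \cite{man}. Evidence for the positivity of \eqref{ls} was given in \cite{vyo}. We include a proof to keep the argument self-contained.} Let $v=\mu+L(z-1)/2$ with $L=N-1+\mu+\nu$, and define
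\[
p_J(\mu,\nu)=\frac12\int_{-1}^1dz\,(v)_N\,P_J(z)\,,\qquad0\le J\le N\,.
\]
Then $a_{N,J}=p_J(\frac12,0)/(N-1)!$. We use the identities
\begin{align*}
\frac{(v)_N}{N!}&=2^{-N}\Res_{\omega=0}\frac{e^{(Lz+\mu-\nu)\omega}}{\sinh^{N+1}\omega}\,,\\
\frac12\int_{-1}^1dz\,P_J(z)\,e^{kz}&=\frac{2^JJ!}{k^{J+1}}
\Bigl(\Res_{z=1}+\Res_{z=-1}\Bigr)\frac{e^{kz}}{(z^2-1)^{J+1}}\,.
\end{align*}
The first is the binomial series of $(1-y)^{-v}$ with $y=1-e^{-2\omega}$. The second follows by expanding both sides in $k$.

Reversing the signs of $z$ and $\omega$ shows that the term from $z=-1$ is $(-1)^{N-J}$ times the term from $z=1$ with $\mu\leftrightarrow\nu$. In the latter put
\[
\zeta=\tfrac12\omega(z+1)\,,\qquad\zeta'=\tfrac12\omega(z-1)\,,\qquad
r=\tanh\zeta\,,\qquad r'=\tanh\zeta'\,.
\]
Using $\sinh\omega=(r-r')\cosh\zeta\cosh\zeta'$ and $e^\zeta=(1+r)\cosh\zeta$, we find
\begin{equation}\label{double}
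p_J=\frac{N!\,J!}{2^{N+J+1}L^{J+1}}\Res_{r=0}\,\Res_{r'=0}\,
\frac{\mathcal K(r,r')^J}{(r-r')^{N-J+1}}
\Bigl[W_\mu W'_\nu+(-1)^{N-J}W_\nu W'_\mu\Bigr]\,,
\end{equation}
where a prime means evaluation at $r'$, and
\[
\mathcal K(r,r')=\frac{1/\zeta'-1/\zeta}{r-r'}\,,\qquad
W_\mu=(1+r)^{N-1}\,\frac{e^{2\mu\zeta}}{\zeta}\,.
\]

Call a series positive if its coefficients are nonnegative. The series $\zeta(r)$ is positive, and so is $1/(r-r')$ expanded in $r'/r$. Write $r/\zeta=1-\sum_{k\ge1}e_kr^{2k}$. The identity $r^2\partial_r(1/\zeta)=-(\sinh\zeta/\zeta)^2$ shows that $e_k>0$. Hence
\[
\mathcal K=\frac1{rr'}+\sum_{k\ge1}e_k\,\frac{r^{2k-1}-r'^{\,2k-1}}{r-r'}
\]
is positive. Multiplying $r/\zeta$ by $\zeta/r$ gives $\sum_{i=1}^ke_i/(2k-2i+1)=1/(2k+1)$, so
\begin{equation}\label{ek}
e_1=\frac13\,,\qquad e_2=\frac4{45}\,,\qquad
e_k\le\frac{1-e_1-e_2}{2k+1}=\frac{26}{45(2k+1)}\quad(k\ge3)\,.
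\end{equation}
We draw two conclusions from \eqref{double}.

\medskip
\noindent(A) {\it For any $\mu>0$ and all sufficiently large $N$, $p_J(\mu,\mu)\ge0$ for every $J$.}

It suffices to show that $W_\mu$ is positive. The only negative terms of $re^{2\mu\zeta}/\zeta$ come from the $e_k$. For large $k$ they are outweighed by the term proportional to $r\zeta^3$, whose $r^{2k}$ coefficient is at least $c\,k^{-1}\ln k$. So there are no negative coefficients beyond some degree $l$.

The function is positive on $[0,1)$ and diverges at $r=1$. Choose $r_0<1$ at which the terms of degree above $l$ outweigh the negative terms. For a long enough truncation of the series this is still true at $r_0$, and then at all $r\ge r_0$. By uniform convergence a long truncation is also positive on $[0,r_0]$. P\'olya's theorem \cite{hlp} states that a polynomial positive on $[0,\infty)$ acquires nonnegative coefficients when multiplied by a sufficiently high power of $1+r$. The omitted tail is positive, so (A) follows.

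\medskip
\noindent(B) {\it $a_{N,J}\ge0$ for all $N$ and $J$.}

For $N=1$ we have $R_1=(1+z)/4$. For $N\ge2$ put $y=\tanh(\zeta/2)$, which is a positive series in $r$, and $U=W_{1/2}+W_0$. The bracket in \eqref{double} is $\frac12UU'(y-y')$ for odd $N-J$, and $\frac12UU'(1-yy')$ for even $N-J$. In the odd case we use that $(y-y')/(r-r')$ is positive. In the even case with $J\ge1$, the relation $r=2y/(1+y^2)$ gives
\[
\mathcal K(r,r')\,(1-yy')=\frac{yy'\,\mathcal K(y,y')}{rr'}\,,
\]
which is positive. For $J=0$ the term $yy'$ has no residue at $r'=0$. So it suffices to show that $U$ is positive.

We have $rU=(1+r)^{N-1}Z$, with $Z=r/\zeta+(1+r)\sinh\zeta/\zeta$. The $r^{2k}$ coefficient of $\sinh\zeta/\zeta$ is at least that of $\zeta^2/6$, namely $\frac1{6k}(1+\frac13+\dots+\frac1{2k-1})$. By \eqref{ek} this exceeds $e_k$ for $k\ge2$: the cases $k=2,3,4$ are checked directly, and for $k\ge5$ the sum in parentheses exceeds $26/15$. Therefore $Z$ is $2+r-r^2/6+r^3/6$ plus a positive series. Since
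\[
(1+r)\bigl(2+r-\tfrac16r^2+\tfrac16r^3\bigr)=2+3r+\tfrac56r^2+\tfrac16r^4\,,
\]
$U$ is positive.

\subsection{Lower bound}

Fix $\gamma$ with $\frac12<\gamma<\min(b,\frac34)$, and put $\lambda=\frac14(\gamma-\frac12)$. Let
\[
\tilde R(z)=\frac{(v)_N}{(N-1)!}=\sum_l\tilde c_l\,P_l(z)\,,\qquad
v=\tfrac12-\lambda+\tfrac12(M-\lambda)(z-1)\,.
\]
This is the polynomial of (A) with $\mu=\frac14-\frac\lambda2$, evaluated at $z$ plus a positive constant. Since $\partial_z$ has nonnegative matrix elements in the Legendre basis, $\tilde c_l\ge0$ for large $N$.

The residue $R_N$ is obtained from $\tilde R$ by rescaling $1+z$ by $M/(M-\lambda)$. The generator of this rescaling acts as
\[
(1+z)\,\partial_zP_l=l\,P_l+\sum_{J<l}(2J+1)\,P_J\,.
\]
All terms of its exponential are nonnegative. Keeping the first two gives
\begin{equation}\label{tail}
a_{N,J}\ge\frac{\tilde c_J}{2J+1}+\ln\frac{M}{M-\lambda}\sum_{l>J}\tilde c_l
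\ge\frac\lambda{3N}\sum_{l\ge J}\tilde c_l\,.
\end{equation}
The leading coefficient of $P_N$ is at most $2^N$, so $\tilde c_N\ge8^{-N}$. Hence for all $J\le N$
\begin{equation}\label{low1}
a_{N,J}\ge\frac\lambda{3N}\,8^{-N}\,.
\end{equation}

A sharper bound is needed when $J/N$ is small.\footnote{The exponential rate of the Veneziano couplings was related to the residue at $z>1$ by a Legendre transform in \cite{gt}. Here we need a lower bound for each individual $J$, with control of the powers of $N$.} For $0<\theta\le\theta_0\le\frac12$ define
\begin{equation}
t_\theta=\tfrac12M(\cosh\theta-1)\,,\qquad
\rho=\frac{1+t_\theta}{N}\le\frac1N+\theta_0^2\,.
\end{equation}
The polynomial $P_l(\cosh\theta)$ is a convex combination of the $e^{k\theta}$ with $|k|\le l$. Therefore
\[
e^{\Psi(\theta)}\equiv\tilde R(\cosh\theta)=\sum_k\pi_k\,e^{k\theta}\,,\qquad
\pi_k\ge0\,,\qquad\sum_{k\ge J}\pi_k\le\sum_{l\ge J}\tilde c_l\,.
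\]
The probabilities $\pi_ke^{k\theta-\Psi}$ have mean $\Psi'$ and variance $\Psi''$, where primes now denote $\theta$ derivatives. At $z=\cosh\theta$ we have $t_\theta+\frac12-2\lambda\le v\le t_\theta+\frac12$, and
\[
\Psi'=v'\sum_{j=0}^{N-1}\frac1{v+j}\,,\qquad
\Psi''\le v''\sum_{j=0}^{N-1}\frac1{v+j}\le C_0\,N\ln N\,,
\]
with an absolute constant $C_0$.

The quantity $\Psi'-2\sqrt{\Psi''}$ is negative at $\theta=0$. For large $N$ it exceeds $\theta_0N/6$ at $\theta=\theta_0$, since $\Psi'(\theta_0)\ge\theta_0N/5$. So for each $J\le\theta_0N/6$ it equals $J$ at some $\theta\in(0,\theta_0]$. At this $\theta$, Chebyshev's inequality gives
\[
\sum_{k\ge J}\pi_k\ge\tfrac34\exp\bigl(\Psi-J\theta-4\theta\sqrt{\Psi''}\,\bigr)\,.
\]
Since $N\theta^2\le8t_\theta$, we have $4\theta\sqrt{\Psi''}\le\lambda\ln N+32C_0t_\theta/\lambda$. Also $e^\Psi\ge(N-1)^v/\Gamma(v)$ and $\Gamma(v)\le4(1+t_\theta)^{t_\theta}$. Combining these with \eqref{tail},
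\begin{equation}\label{low2}
a_{N,J}\ge c\,N^{-1/2-3\lambda}\,e^{-J\theta}\,(K_1\rho)^{-t_\theta}\,,
\end{equation}
where $K_1$ depends only on $\lambda$.

\subsection{Upper bound}

First take the contour $|\xi|=1$ in \eqref{rn}. There $|X|\le2$ and $|\tau|\le2w_0$. In $Y^t=\sum_k(t\tau)^k/k!$ only the terms with $k\ge J$ survive projection on $P_J$, and $|t|\le N$ at physical angles. Hence
\begin{equation}\label{up1}
|d_{N,J}|\le C\,e^{-\Lambda}\,(2e)^N\,(2w_0)^J\,.
\end{equation}

To match \eqref{low2}, write $d_{N,J}=\frac1{2\pi i}\oint dz\,Q_J(z)\,r_n(t)$ on the ellipse $z=\cosh\omega$, $\omega=\theta+i\phi$. The Legendre function of the second kind is
\[
Q_J(\cosh\omega)=e^{-(J+1)\omega}\int_0^1\frac{y^J\,dy}{\sqrt{(1-y)(1-ye^{-2\omega})}}\,.
\]
Since $|1-ye^{-2\omega}|\ge\frac12|1-e^{-2\omega}|$, this gives
\begin{equation}\label{Q}
|Q_J\,dz|\le2\,e^{-J\theta}\bigl(\theta+|\sin\phi|\bigr)^{1/2}d\phi\,.
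\end{equation}

For the contour in \eqref{rn} now take the boundary of $\mathbb D\cup\{|\xi|<\rho\}$, with $N$ large enough that $\rho\le\frac12$. On it define
\[
p=\ln|Y|\,,\qquad q=-\ln\bigl(1-\min(|\xi|^2,\tfrac12)\bigr)\,,\qquad V=p+q\,.
\]
Outside $\mathbb D$ we have $\re Y\ge1-w$ and $|Y|^2\ge1-|\xi|^2+(|\xi|-|\eta|)^2$. For $|\xi|^2\le\frac12$ this implies $2p+q\ge\ln[1+(|\xi|-|\eta|)^2]$. For $|\xi|^2>\frac12$ it implies $2p+q\ge0$, because $|Y|\ge\frac34$. Now use $2V=(2p+q)+q$ and $|\im\tau|\le\min(\frac\pi2,2|\eta|)$. With absolute constants $c_1$ and $C_1$, we get
\begin{equation}\label{V}
V\ge|p|\,,\qquad V\ge c_1\min\bigl(1,|\xi|^2+|\eta|^2\bigr)\ge c_1w\,,\qquad
(\im\tau)^2\le C_1V\,.
\end{equation}

Next, $|X|^n\le Ce^{2t_\theta-Mq/2}$ on the whole contour. On $\partial\mathbb D$ this follows from \eqref{circle} and $n=M-m$. On the small arc it follows from $|X|^n\le e^{N\rho}$ and $Mq/2\le N\rho$. Therefore
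\[
|X^nY^t|\le C\exp\Bigl[2t_\theta+\tfrac12M\bigl(\re(\tau z)-V\bigr)\Bigr]\,.
\]
On the ellipse,
\begin{align*}
\re(\tau z)-V&=p\cosh\theta\cos\phi-\im\tau\,\sinh\theta\sin\phi-V\\
&\le|p|(\cosh\theta-1)+\frac{(\im\tau)^2}{V}\sinh^2\theta-\frac V4\sin^2\phi\,.
\end{align*}
Here we used $|p|\le V$ and $1-|\cos\phi|\ge\frac12\sin^2\phi$, and completed a square. Moreover $\frac12M\sinh^2\theta\le3t_\theta$ and $e^{|p|}\le2(1+w_0/\rho)$. By \eqref{V},
\begin{equation}
|X^nY^t|\le C\bigl[2e^{2+3C_1}(1+w_0/\rho)\bigr]^{t_\theta}\,e^{-cNw\sin^2\phi}\,.
\end{equation}

The integral of the last factor against $(\theta+|\sin\phi|)^{1/2}d\phi$ is bounded by a constant, and also by
\[
C\bigl[\theta^{1/2}(Nw)^{-1/2}+(Nw)^{-3/4}\bigr]\le C\,e^{t_\theta}(Nw)^{-3/4}\,,
\]
where we used $\theta^2\le8t_\theta/N$. Since $\gamma<\frac34$, it is at most $Ce^{t_\theta}(Nw)^{-\gamma}$. The remaining factors obey $|Y^{-m}F|\le Ce^{-\Lambda}w^b$ and $\oint|d\xi/\xi|\le C\ln N$. The $w$ integral converges because $b>\gamma$, which is where $\Delta>1$ is needed. We conclude that
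\begin{equation}\label{up2}
|d_{N,J}|\le C\,e^{-\Lambda}\,N^{-\gamma}\ln N\;e^{-J\theta}\,
\bigl[K_2(1+w_0/\rho)\bigr]^{t_\theta}\,,
\end{equation}
with an absolute constant $K_2$.

\subsection{Choice of parameters}

Dividing \eqref{up2} by \eqref{low2}, and \eqref{up1} by \eqref{low1}, gives
\begin{equation}\label{ratio}
\frac{|d_{N,J}|}{a_{N,J}}\le C\,e^{-\Lambda}\times
\begin{cases}
N^{-\lambda}\ln N\,\bigl[K_1K_2(\rho+w_0)\bigr]^{t_\theta}&\text{for }J\le\theta_0N/6\,,\\[2pt]
N\,\bigl[16e\,(2w_0)^{\theta_0/6}\bigr]^N&\text{for }\theta_0N/6<J\le N\,.
\end{cases}
\end{equation}
The constants $K_1$ and $K_2$ do not depend on $\theta_0$, $w_0$, $N_0$ or $\Lambda$, so these can be chosen in that order.

First take $\theta_0$ with $K_1K_2\theta_0^2\le\frac13$. Next take $w_0\le\delta_1^2/16$ so small that $K_1K_2w_0\le\frac13$ and $16e(2w_0)^{\theta_0/6}\le\frac12$. Then take any $N_0\ge3K_1K_2$ such that the large-$N$ estimates above hold for $N\ge N_0$. The right side of \eqref{ratio} is now at most $Ce^{-\Lambda}$ for all $N\ge N_0$ and all $J$. Finally take $\Lambda$ so large that this is less than $\epsilon$ and (ii) holds.

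Since $d_{N,J}=0$ for $N<N_0$, statement (B) completes the proof of (v), and of the theorem.

\section{Further issues}

A simple family satisfying (a)--(c) is
\begin{equation}\label{ex}
H=\frac{\mathcal P\bigl(\ln(-s)-\ln(-t)\bigr)}
{st\,\bigl[\ln(-s/Q^2)+\ln(-t/Q^2)\bigr]^3}\,,
\end{equation}
where $Q$ is a mass scale and $\mathcal P$ is any even real polynomial. It has the quark-counting power and three powers of a running coupling, as suggested in \cite{vyo}. Terms with further inverse powers or logarithms may be added, and \eqref{hard} reproduces them too.

At physical angles the argument of $\mathcal P$ is $-\ln x-i\pi$. For $x$ in a closed subinterval of $(0,1)$, the four segments $\pm\ln x\pm i\pi$ are disjoint. By Mergelyan's theorem any continuous function on their union is a uniform limit of polynomials, and averaging over the two reflections makes these even and real. So the angular functions of \eqref{ex} are dense among all continuous complex functions on the interval. The string spectrum, linear Regge behavior and positivity therefore impose no restriction on the large-angle distribution that survives uniform approximation.

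The theorem also answers a question about the class of amplitudes defined in \cite{hz} by meromorphy, crossing, positivity, a linear bound on the spin, and the Regge sum rules. These conditions do not imply exponential softness at fixed angle, or even decay faster than every power.

The result has several limitations. Statement (iii) concerns the flavor-ordered amplitude at fixed $t$, or by crossing at fixed $s$. In the exotic backward direction $u=0$, the case $x=1$ of (iv) shows that $\hat A$ follows $H$, whereas $A$ is exponentially small. Isospin amplitudes that contain $\hat A(s,u)$ inherit this power in the forward direction. We have not estimated $N_0$ and $\Lambda$ numerically, so the parton regime may begin at energies too high for phenomenology. Nor have we checked whether the actual perturbative QCD amplitude satisfies (a).

\section{Conclusions}

The spectrum and Regge behavior of a string with a single tension are compatible with parton scattering at large angles and with the absence of ghosts. Within the class (a)--(c) the hard amplitude can be chosen freely, while every coupling stays as close to its string value as desired.

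This does not mean that the trajectories of QCD are straight. It means that their bending cannot be deduced from the counting rule and four-point consistency alone. One also needs dynamical information about the region $1\ll|t|\ll|s|$.

The main open problem is the one left by \cite{as,vyo}: to extend such amplitudes to more external particles with consistent factorization.

\begin{thebibliography}{99}
\bibitem{bf} S.J. Brodsky and G.R. Farrar, Phys. Rev. Lett. {\bf 31} (1973) 1153; V.A. Matveev, R.M. Muradyan and A.N. Tavkhelidze, Lett. Nuovo Cim. {\bf 7} (1973) 719.
\bibitem{ven} G. Veneziano, Nuovo Cim. {\bf A57} (1968) 190.
\bibitem{ls} C. Lovelace, Phys. Lett. {\bf B28} (1968) 264; J.A. Shapiro, Phys. Rev. {\bf 179} (1969) 1345.
\bibitem{bbgs} R. Blankenbecler, S.J. Brodsky, J.F. Gunion and R. Savit, Phys. Rev. {\bf D8} (1973) 4117.
\bibitem{ps} J. Polchinski and M.J. Strassler, Phys. Rev. Lett. {\bf 88} (2002) 031601, hep-th/0109174.
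\bibitem{as} O. Andreev and W. Siegel, ``Quantized tension: Stringy amplitudes with Regge poles and parton behavior,'' hep-th/0410131.
\bibitem{vyo} G. Veneziano, S. Yankielowicz and E. Onofri, ``A model for pion-pion scattering in large-$N$ QCD,'' arXiv:1701.06315.
\bibitem{bv} S. Bocchia and A. Vichi, ``Primal bootstrap for pion scattering at large-$N_c$,'' arXiv:2606.14676.
\bibitem{eft} C. Eckner, F. Figueroa and P. Tourkine, ``The Regge bootstrap, from linear to non-linear trajectories,'' arXiv:2401.08736.
\bibitem{cr} C. Cheung and G.N. Remmen, ``Stringy dynamics from an amplitudes bootstrap,'' arXiv:2302.12263.
\bibitem{ms} G. Mansfield and M. Spradlin, ``On unitarity of the hypergeometric amplitude,'' arXiv:2409.09561.
\bibitem{wwz} S.-L. Wan, J.-Y. Wang and S.-Y. Zhou, ``IR extremality and UV softness in string bootstrap,'' arXiv:2610.27084.
\bibitem{hz} K. H\"aring and A. Zhiboedov, ``The stringy S-matrix bootstrap: Maximal spin and superpolynomial softness,'' arXiv:2311.13631.
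\bibitem{mat} S. Mandelstam, Phys. Rev. Lett. {\bf 21} (1968) 1724; S. Matsuda, Phys. Rev. {\bf 185} (1969) 1811.
\bibitem{bal} W. Balser, {\it From Divergent Power Series to Analytic Functions} (Springer, 1994), chapter 2.
\bibitem{olv} F.W.J. Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974).
\bibitem{aehm} N. Arkani-Hamed, L. Eberhardt, Y.-t. Huang and S. Mizera, ``On unitarity of tree-level string amplitudes,'' JHEP {\bf 02} (2022) 197, arXiv:2201.11575.
\bibitem{man} G. Mansfield, ``Positivity of the Veneziano amplitude in ten dimensions,'' arXiv:2502.20372.
\bibitem{hlp} G.H. Hardy, J.E. Littlewood and G. P\'olya, {\it Inequalities} (Cambridge, 1952), section 2.24.
\bibitem{gt} B. Guilleminot and P. Tourkine, ``Regge residues and a limit curve of zeros in meromorphic scattering amplitudes,'' arXiv:2612.21148.
\end{thebibliography}

\end{document}
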